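# Quasinormal Modes and the Sharp Spectral Gap of Massive Scalar Fields in the Einstein–Bumblebee Theory with a Cosmological Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study the smallest damping rate $\Gamma$, taken over all multipoles and overtones, of the quasinormal modes (QNMs) of a massive scalar field outside the Einstein–Bumblebee de Sitter black hole. We prove a lower bound on the damping of every mode in terms of an explicit tunnelling action. Whenever this action is large, we construct a mode that attains the bound up to a fixed power of the parameters. The estimates are uniform in the multipole number, the Lorentz-violating parameter $\ell$, the field mass $\mu$ and the cosmological constant $\Lambda$. For every fixed $\mu>0$ they give, as $\Lambda\to0$,

$$
\ln\frac1{M\Gamma}\sim\frac{(2\pi)^{1/3}}{\sqrt3}\,\sqrt{1+\ell}\;\mu M\,(\Lambda M^2)^{-1/6}\Big(\ln\frac1{\Lambda M^2}\Big)^{2/3}.
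$$

For heavy fields there is a transition at $\Lambda M^2=4/5625$. Below this value $\Gamma$ is exponentially small in $\sqrt{1+\ell}\,\mu M$, with an exponent that we determine exactly. Above it, $\Gamma$ stays bounded away from zero as $\mu\to\infty$. The results include Schwarzschild–de Sitter spacetime as the case $\ell=0$.

## I. Introduction

In the Bumblebee model, Lorentz symmetry is broken spontaneously by the vacuum value of a vector field [1]. Casana et al. found the static spherical black hole of this theory [2], and Maluf and Neves added a cosmological constant [3]. Hu and Zhu computed the scalar QNMs of the latter solution numerically for the multipoles $L=0,1,2$ [4]. They reported that raising $\ell$, $\Lambda$ or $\mu$ lowers the damping rate. They also stated that the de Sitter boundary condition removes the quasibound spectrum.

The slowest decay of a general perturbation, however, depends on all multipoles, and it is not well understood even for $\ell=0$. The undamped quasi-resonances of asymptotically flat black holes do not occur when $\Lambda>0$ [5]. At fixed $L$ and large $\mu$, WKB calculations give the limiting damping rate $\frac12[\Lambda(1-(9\Lambda M^2)^{1/3})]^{1/2}$ [6,7]. A numerical study of low multipoles found no quasibound states even as $\Lambda\to0$ [8]. A recent WKB scheme approximates the decay rates of states trapped behind one or two barriers [9]. On the rigorous side, exponential decay of waves on de Sitter black holes is established [10], as is Klein–Gordon mode stability [11]. Exponentially narrow resonances of a fixed potential well are a classical subject of semiclassical analysis [12], and they also occur for anti-de Sitter black holes [13]. To our knowledge, none of these works determines the spectral gap of a massive field. This requires estimates that are uniform in $L$ and that remain valid when the potential degenerates as $\Lambda\to0$.

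This paper proves such estimates. For small $\Lambda$, the slowest modes turn out to be trapped on stable circular orbits, and their damping rate is smaller than every power of $\Lambda$. Sec. II describes the background, the radial equation and the tunnelling actions. Sec. III develops three analytical methods and combines them into a two-sided bound on the damping rate (Theorem 1). Sec. IV derives the dependence of the gap on $\Lambda$, $\mu$ and $\ell$ (Theorems 2 and 3). The final section summarizes the results and the remaining questions.

## II. Einstein–Bumblebee Black Hole Model

In the conventions of Ref. [4], the line element is

$$
ds^2=-F\,dt^2+\frac{1+\ell}{F}\,dr^2+r^2d\Omega^2,\qquad F=1-\frac{2M}{r}-\frac{\Lambda r^2}{3}. \tag{1}
$$

We set $M=1$ and $H=\sqrt{\Lambda/3}$, and we assume $\ell>-1$, $\mu>0$ and $0<\Lambda<1/9$. A prime denotes $d/dr$. The function $F$ is concave and $F(3)=(1-9\Lambda)/3$. The horizons therefore satisfy $2<r_h<3<r_c<1/H$, and

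$$
\kappa_{h,c}:=\tfrac12|F'(r_{h,c})|\ge \tfrac12HF(3).
$$

### A. Massive Scalar Field Perturbation Equation

We insert $\Phi=e^{-i\omega t}\phi(r)Y_L$, with $Y_L$ a spherical harmonic, into $\Box\Phi=\mu^2\Phi$. Define

$$
\sigma=\sqrt{1+\ell}\,\omega,\qquad m=\sqrt{1+\ell}\,\mu,\qquad j=j_L=\frac{\sqrt{L(L+1)}}{\mu},\qquad \Delta=r^2F .
$$

Let $dr_*=dr/F$ and $dy=dr/\Delta$, and let a dot denote $d/dy$. The radial equation is

$$
\ddot\phi=r^4(V-\sigma^2)\phi,\qquad V=m^2U,\qquad U=F\Big(1+\frac{j^2}{r^2}\Big). \tag{2}
$$

Here $U$ is the effective potential of timelike geodesics with specific angular momentum $j$. It does not depend on $\ell$.

A QNM is a nonzero solution that is outgoing at both ends. This means that $e^{i\sigma r_*}\phi$ is smooth in $r$ at $r_h$, and $e^{-i\sigma r_*}\phi$ is smooth at $r_c$. We write $\gamma=-\operatorname{Im}\sigma$ and

$$
\Gamma_L=\inf\{-\operatorname{Im}\omega:\ \omega\text{ is a QNM frequency with multipole }L\},\qquad \Gamma=\inf_L\Gamma_L .
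$$

The spectrum is invariant under $\sigma\mapsto-\bar\sigma$. It has no point with $\gamma<0$: such a mode would decay at both ends, and integrating (2) against $\bar\phi$ would give $\sigma^2>0$.

We shall use the flux $J$ and the local size $\mathcal E$ of a solution:

$$
J=\operatorname{Im}(\bar\phi\dot\phi),\qquad \dot J=2\gamma\operatorname{Re}\sigma\;r^4|\phi|^2,\qquad \mathcal E=|\phi|^2+|\dot\phi|^2. \tag{3}
$$

Errors are measured by

$$
K=m+\frac1m+\frac1\Lambda+\frac1{1-9\Lambda},
$$

which does not involve $L$. In Secs. II and III, the symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve absolute constants. The notation $a\preceq b$ means $a\le K^Cb$ for an absolute constant $C$. For example, $r_c\preceq1$ and $\kappa_{h,c}\succeq1$.

### B. Effective Potential and Tunnelling Actions

With $X=H^2r^3$, we have

$$
U'=2r^{-4}\,[\,r^2(1-X)-j^2(r-3)\,].
$$

By Descartes' rule of signs, $U$ has at most three critical points, counted with multiplicity. Since $U$ vanishes at both horizons, it has at most one local minimum. Such a minimum is nondegenerate and lies between two maxima.

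For $r\le3$ we have $X<1$. Every critical point therefore has $r>3$, $X\le1$ and

$$
j^2=\frac{r^2(1-X)}{r-3},\qquad U''=\frac{2\,[\,r-6-X(4r-15)\,]}{r^3(r-3)}. \tag{4}
$$

The last bracket is negative for $3<r\le6$ and $0<X\le1$. Hence $U''\ge0$ at a critical point exactly when

$$
r>6,\qquad H^2\le\frac{r-6}{r^3(4r-15)}. \tag{5}
$$

The right side has a single maximum, equal to $12/15^4$, at $r=15/2$. This gives the known threshold for stable circular orbits [14],

$$
\Lambda_*=\frac4{5625}.
$$

For $\Lambda\ge\Lambda_*$ there is no potential well, and for $\Lambda>\Lambda_*$ the only critical point is a nondegenerate maximum. For $\Lambda<\Lambda_*$, the radii of the minima fill an interval on which $j$ increases. A well then exists exactly when $j$ lies in an interval $(j_I,j_O)$. The minimum merges with the inner maximum at $j_I$ and with the outer maximum at $j_O$.

Suppose that a minimum exists at $r_s$, and mark values there by the subscript $s$. Let $r_1<r_s<r_2$ be the zeros of $W=U-U_s$ between the horizons. The polynomial

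$$
-r^3W=H^2r^5+(U_s-1+H^2j^2)r^3+2r^2-j^2r+2j^2
$$

has no quartic term. Therefore

$$
W=(r-r_s)^2G,\qquad G=\frac{H^2(r-r_1)(r_2-r)(r+r_3)}{r^3},\qquad r_3=r_1+r_2+2r_s. \tag{6}
$$

Its two lowest coefficients give

$$
H^2r_s^2r_1r_2r_3=2j^2,\qquad \frac2{r_s}+\frac1{r_1}+\frac1{r_2}-\frac1{r_3}=\frac12. \tag{7}
$$

By (5), $X_s<1/4$. Equations (4) and (7), together with $U\ge U_s\ge F_s$ on $[r_1,r_2]$, now yield

$$
2<r_1<8,\qquad j^2\asymp r_s,\qquad F_s>\tfrac58,\qquad \frac1F\le\frac{1+j^2/r^2}{F_s}\lesssim1+\frac{r_s}{r^2}\quad\text{on }[r_1,r_2]. \tag{8}
$$

On $(r_h,r_s]$ the function $F$ is increasing and concave, so $F\gtrsim\min(1,r-r_h)$. Combined with (8), this gives

$$
\int_{r_1}^{r_s}\frac{dr}{rF}\lesssim\ln r_s\lesssim\ln K. \tag{9}
$$

The tunnelling actions from the orbit towards the two horizons are

$$
S_{\rm in}=\int_{r_1}^{r_s}\frac{\sqrt W}{F}\,dr,\qquad S_{\rm out}=\int_{r_s}^{r_2}\frac{\sqrt W}{F}\,dr,\qquad S(\Lambda,j)=2\min(S_{\rm in},S_{\rm out}). \tag{10}
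$$

We put $S=0$ when there is no well.

**Lemma 1.** *Let $\Lambda<\Lambda_*$. On $(j_I,j_O)$, the action $S_{\rm in}$ increases strictly from $0$, and $S_{\rm out}$ decreases strictly to $0$. Hence $S(\Lambda,\cdot)$ is continuous, and it attains its maximum $S_*(\Lambda)>0$ at the unique $j_*$ where the two actions agree.*

*Proof.* Since $U'(r_s)=0$, we have $\partial W/\partial(j^2)=F/r^2-F_s/r_s^2$. This is negative for $r>r_s$, because $F/r^2$ decreases for $r>3$. For $r_1\le r<r_s$, the inequality $W\ge0$ gives

$$
j^2\Big(\frac F{r^2}-\frac{F_s}{r_s^2}\Big)\ge F_s-F>0 .
$$

The integrands in (10) vanish at the endpoints, and their derivatives in $j^2$ are integrable. This proves the monotonicity. At $j_I$ and $j_O$, the height of the corresponding barrier tends to zero. ∎

## III. Analytical Methods and Quasinormal Modes

We proceed in three steps. A commutator argument confines weakly damped modes to a polynomially bounded range of $\sigma$ and $j$. A flux argument bounds their damping from below. An R-matrix argument then constructs a mode that attains this bound.

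### A. Commutator Method

The following argument is a frequency-domain version of the commutation introduced by Holzegel and Kauffman and extended to $\Lambda>0$ by Mavrogiannis [15]. We need it with constants that do not depend on $j$.

**Lemma 2.** *Let $q>0$ and $h$ be smooth on $[r_h,r_c]$, with $h'>0$ and $1-h^2=qF/r^2$. Put $Q=m^2(r^2+j^2)/q$. Suppose that $B\ge2$ bounds $r_c$, $1/q$, $1/h'$, $|Q'|$ and the $C^2$ norms of $q$ and $h$. There is an absolute constant $C$ such that every QNM with $\gamma\le B^{-C}$ satisfies*

$$
|\sigma|\le B^C,\qquad \min Q\le B^C|\sigma|^{2/3}.
$$

*Proof.* In this proof, $\preceq$ refers to powers of $B$. Put $s=-i\sigma=-\gamma+i\tau$ and

$$
\beta=r^2h,\qquad Z=\Delta q=r^4-\beta^2,\qquad v=\phi'+\frac{s\beta}{\Delta}\phi,\qquad \rho=Q+s^2+\frac{s\beta'}q .
$$

Equation (2) becomes

$$
(\Delta v)'-s\beta v=q\rho\,\phi. \tag{11}
$$

The function $\phi\exp(s\int h\,dr_*)$ is smooth on $[r_h,r_c]$. Hence $\phi$ and $v$ grow at most like $e^{\gamma|r_*|}$. At each horizon $r^2h'/q$ equals the corresponding $\kappa$, so $\gamma<\kappa_{h,c}$ when $C$ is large. Since $\Delta$ decays like $e^{-2\kappa|r_*|}$, all integrals below converge and all boundary terms vanish.

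Let $\chi=\Delta v/\sqrt Z$ and $\eta=s\beta-Z'/(2q)$. Then

$$
\dot\phi=-s\beta\phi+\sqrt Z\chi,\qquad \dot\chi=\eta\chi+\sqrt Z\rho\,\phi,
$$

and consequently

$$
\ddot\chi=(\dot\eta+\eta^2+Z\rho)\chi+\sqrt Z\,\dot\rho\,\phi .
$$

Because $2Z\beta'-\beta Z'=2r^6h'$, the coefficient of $\chi$ equals $s^2r^4+2sr^6h'/q$ plus a real function. Multiplying by $\bar\chi$, integrating in $y$ and taking the imaginary part gives

$$
\tau\int\frac{2r^4}{q}\Big(\frac{r^2h'}q-\gamma\Big)|v|^2dr=-\operatorname{Im}\int\Delta\rho'\phi\bar v\,dr. \tag{12}
$$

Integrating (11) against $\bar\phi$ gives

$$
\int q\rho|\phi|^2dr+\int\Delta|v|^2dr+2i\tau\int\beta v\bar\phi\,dr=0. \tag{13}
$$

Finally, $J=\Delta\operatorname{Im}(\bar\phi v)-\tau\beta|\phi|^2$. Integrating the flux law (3) against $1-h^2$ gives

$$
\tau\int r^2h'h^2|\phi|^2dr=\gamma\tau\int q|\phi|^2dr+\int hh'\Delta\operatorname{Im}(\bar\phi v)\,dr. \tag{14}
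$$

Use the norm of $L^2(dr)$, normalize $\|\phi\|=1$, and put $Y=\|\sqrt\Delta\,v\|$. Equation (12) implies

$$
|\tau|\,\|v\|^2\preceq(1+|s|)\,Y. \tag{15}
$$

Suppose first that $|\tau|\ge1$. Then (15) gives $\|v\|\preceq1$. The imaginary part of (13) reads

$$
\int(r^2h'+2rh-2\gamma q)|\phi|^2dr=-2\operatorname{Re}\int r^2hv\bar\phi\,dr,
$$

so $1\preceq\|h\phi\|$. On the other hand, (14) gives $\|h\phi\|^2\preceq\gamma+1/|\tau|$. For large $C$, these two estimates force $|\tau|\preceq1$. Thus $|s|\preceq1$ in all cases.

The real part of (13), together with (15), now gives

$$
\min Q+Y^2\preceq|s|+|\tau|\,\|v\|\preceq|s|+(|s|Y)^{1/2}.
$$

Young's inequality absorbs $Y$ and leaves $\min Q\preceq|s|^{2/3}$. ∎

We first apply the lemma with the choice made in Ref. [15],

$$
q=\frac{27}{1-9\Lambda},\qquad h=\frac{(1-3/r)\sqrt{1+6/r}}{\sqrt{1-9\Lambda}},\qquad h'=\frac{27}{r^3\sqrt{(1+6/r)(1-9\Lambda)}} .
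$$

Here $Q'=2m^2r/q$ is independent of $j$, so $B$ can be taken to be a fixed power of $K$. Moreover $\min Q\succeq1+j^2$. Therefore every QNM with $\gamma\le K^{-C}$, for $C$ large enough, satisfies

$$
j\preceq1,\qquad 1\preceq|\operatorname{Re}\sigma|\preceq1. \tag{16}
$$

### B. Flux Method

We next estimate solutions of (2) in the range (16).

**Lemma 3.** *Let $j$ and $\sigma$ satisfy (16), with $\operatorname{Re}\sigma>0$ and $|\gamma|\le\frac14\min(\kappa_h,\kappa_c,\operatorname{Re}\sigma)$. There are points $y_-<y_+$ and a number $\theta\succeq1$, all independent of $\sigma$, with the following properties.*

*(i) We have $y_+-y_-\preceq1$, and $V<\frac12\operatorname{Re}\sigma^2$ outside $(y_-,y_+)$.*

*(ii) Let $\phi_-$ and $\phi_+$ be the solutions outgoing at $r_h$ and $r_c$, respectively. They can be normalized by $\phi_\pm(y_\pm)=1$. They are then analytic in $\sigma$ and satisfy $\mathcal E\preceq1\preceq\pm J$ at $y_\pm$.*

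*(iii) If $\zeta$ is real and $|\sigma^2-\zeta|\le2\theta$, then every solution satisfies, for $y_1,y_2\in[y_-,y_+]$,*

$$
\mathcal E(y_2)\preceq\mathcal E(y_1)\exp\Big(2\Big|\int_{y_1}^{y_2}r^2\sqrt{(V-\zeta)_+}\;dy\Big|\Big).
$$

*Proof.* The Frobenius exponents at a horizon differ by $i\sigma/\kappa$, which is not an integer. The outgoing solutions therefore exist and are unique up to a factor. Near $r_c$, write $r\phi_+$ as a constant times $e^{i\sigma r_*}w$, where

$$
w(r_*)=1+\int_{r_*}^\infty\frac{e^{2i\sigma(x-r_*)}-1}{2i\sigma}\Big(V+\frac{FF'}r\Big)w(x)\,dx .
$$

The potential in this equation has modulus $\preceq F$, and $dF/dr_*\le-\kappa_cF$ near $r_c$. Iteration gives $|w-1|+|dw/dr_*|\preceq F$ as soon as $r_c-r\le K^{-C}$ with $C$ large.

Place $y_+$ at $r=r_c-K^{-C}$ and, by the same argument, $y_-$ at $r=r_h+K^{-C}$. For large $C$ we obtain

$$
\dot\phi_\pm/\phi_\pm=\pm i\sigma r^2(1+\vartheta_\pm),\qquad|\vartheta_\pm|\le\tfrac14,
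$$

at these points. This proves (ii). Part (i) follows because $V\preceq F$ everywhere and $\Delta\succeq1$ between the two points.

For (iii), let $\delta=(1+y_+-y_-)^{-1}$ and choose $\theta$ with $2\theta r_c^4\le\delta^2$. Put $P=r^4(V-\zeta)$ and $\tilde{\mathcal E}=|\dot\phi|^2+(|P|+\delta^2)|\phi|^2$. Equation (2) gives

$$
\Big|\frac{d}{dy}\ln\tilde{\mathcal E}\Big|\le2\sqrt{P_+}+2\delta+\Big|\frac d{dy}\ln(|P|+\delta^2)\Big| .
$$

The function $P$ is a polynomial of degree six in $r$, so $|P|$ has at most twelve intervals of monotonicity. The last two terms therefore integrate to $O(\ln K)$. Since $\mathcal E\preceq\tilde{\mathcal E}\preceq\mathcal E$, part (iii) follows. ∎

**Proposition 1.** *Every QNM satisfies $\gamma\succeq e^{-mS(\Lambda,j)}$.*

*Proof.* We may assume $\gamma\le K^{-C}$ for a large $C$, since otherwise there is nothing to prove. Then (16) holds, and by symmetry we may take $\operatorname{Re}\sigma>0$. Lemma 3 applies with $\zeta=\operatorname{Re}\sigma^2$. Integrating (3) and using Lemma 3(ii), we find

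$$
\mathcal E(y_-)+\mathcal E(y_+)\preceq J(y_+)-J(y_-)\preceq\gamma\max_{[y_-,y_+]}|\phi|^2. \tag{17}
$$

The second derivative of $|\phi|^2$ in $y$ is $2|\dot\phi|^2+2r^4(V-\zeta)|\phi|^2$. Thus $|\phi|^2$ is convex wherever $V>\zeta$, and its maximum is attained at a point $y_0$ with $V\le\zeta$.

If $V\le\zeta$ throughout the interval from $y_0$ to one of the endpoints, Lemma 3(iii) gives $|\phi(y_0)|^2\preceq\mathcal E(y_-)+\mathcal E(y_+)$.

Otherwise $y_0$ lies between two barriers. Then a well exists and $\zeta\ge V_s$. Since $r^2dy=dr/F$, the two barrier integrals are at most $mS_{\rm in}$ and $mS_{\rm out}$. We apply Lemma 3(iii) across the barrier with the smaller integral.

In both cases,

$$
|\phi(y_0)|^2\preceq e^{mS}\,[\mathcal E(y_-)+\mathcal E(y_+)].
$$

Comparison with (17) proves the claim. ∎

### C. R-Matrix Method

To construct a long-lived mode, we combine an Agmon estimate [16] with the boundary matching of Wigner and Eisenbud [17].

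**Proposition 2.** *There is an absolute constant $C_0$ such that, if $mS(\Lambda,j)\ge C_0\ln K$, then some QNM satisfies $\gamma\preceq e^{-mS(\Lambda,j)}$.*

*Proof.* The implicit constants below do not depend on $C_0$, which is chosen last.

*Step 1: the size of the ground state.* Put

$$
d_1=r_s-r_1,\qquad d_2=r_2-r_s,\qquad d=\min(d_1,d_2),\qquad \varepsilon=mF_s\sqrt{G_s},\qquad b=\frac{F_s}{\sqrt\varepsilon}.
$$

Here $\varepsilon$ and $b$ are the energy and the width of the harmonic ground state, and $m\sqrt{G_s}\asymp b^{-2}$. On $[r_1,r_2]$, Eq. (6) gives

$$
\frac G{G_s}\asymp\Big(\frac{r_s}r\Big)^3\,\frac{r-r_1}{d_1}\,\frac{r_2-r}{d_2}. \tag{18}
$$

Note that $(r-r_1)/d_1\le r/r_s$ for $r\le r_s$, with the reverse inequality for $r\ge r_s$.

If $d_2\le d_1$, then $G\lesssim G_s$ on $[r_s,r_2]$, and so $mS_{\rm out}\lesssim(d/b)^2$. If $d_1\le d_2$, then $G\lesssim G_s(r_s/r)^2$ on $[r_1,r_s]$, and so

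$$
mS_{\rm in}\lesssim\frac{d_1r_s}{b^2}\int_{r_1}^{r_s}\frac{dr}{rF}\lesssim\Big(\frac{d_1}b\Big)^2\ln K. \tag{19}
$$

For $r_s\ge16$ the last step uses (9) and $r_s\le2d_1$. For $r_s<16$, the integral is $O(d_1)$ by (8).

In either case $C_0\lesssim(d/b)^2$. We can therefore make $b/d$ as small as we wish by increasing $C_0$. It follows that $b$, $1/b$, $\varepsilon$ and $1/\varepsilon$ are all $\preceq1$. By (8), also $j\preceq1$.

*Step 2: the effect of the zero-point energy.* Let $V_s<\zeta\le V_s+\frac32\varepsilon$. Denote by $D_{\rm in}$ and $D_{\rm out}$ the integrals of $\sqrt{(V-\zeta)_+}\,dr/F$ over $(r_1,r_s)$ and $(r_s,r_2)$. We claim that

$$
2\min(D_{\rm in},D_{\rm out})\ge mS-O(\ln K). \tag{20}
$$

We have

$$
0\le m\sqrt W-\sqrt{(V-\zeta)_+}\le\min\Big(m\sqrt W,\ \frac{3\varepsilon}{2m\sqrt W}\Big).
$$

The region $|r-r_s|\le b$ contributes $O(1)$ to the loss of action. Elsewhere, the loss per unit $r$ is at most a constant times $\sqrt{G_s/G}\,/(F|r-r_s|)$. With $T=d_2/r_s$, Eqs. (8) and (18) give

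$$
mS_{\rm in}-D_{\rm in}\lesssim1+\int_{r_1}^{r_s-b}\sqrt{\frac{d_1}{r-r_1}}\,\frac{dr}{r_s-r}\lesssim\ln K,
$$

$$
mS_{\rm out}-D_{\rm out}\lesssim1+\int_{r_s+b}^{r_2}\frac r{r_s}\sqrt{\frac{d_2}{r_2-r}}\,\frac{dr}{r-r_s}\lesssim\ln K+T .
$$

This proves (20) unless $T$ exceeds a large constant times $\ln K$. In that case $d_1\le d_2$, and (18) gives

$$
mS_{\rm out}\gtrsim\frac1{b^2}\int_{r_s}^{r_2}(r-r_s)\frac{r_s}r\sqrt{\frac{r_2-r}{d_2}}\,dr\gtrsim\Big(\frac{r_s}b\Big)^2T .
$$

Since $r_s/b$ is large, the loss $O(T)$ is at most $\frac12mS_{\rm out}$. By (19), also $\frac12S_{\rm out}\ge S_{\rm in}$. Hence $D_{\rm out}\ge mS_{\rm in}-O(\ln K)$, and (20) holds again.

*Step 3: an isolated Dirichlet eigenvalue.* Let $x=\sqrt\varepsilon\,r_s^2(y-y_s)$. For $|x|\le2$,

$$
V-V_s=\varepsilon x^2\,[1+O(b/d)],\qquad r=r_s\,[1+O(b/d)] .
$$

The equation $V=\zeta$ therefore has four solutions. The inner two bound the well, which lies in $|x|\le5/4$. Call the outer two $y_a<y_b$. The interval $[y_a,y_b]$ contains $|x|\le2$.

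Consider $\mathsf A=-r^{-4}\partial_y^2+V$ on $L^2([y_a,y_b],r^4dy)$ with Dirichlet conditions, and let $z_0$ be its lowest eigenvalue. The trial function $\cos(\pi x/4)$ on $|x|\le2$ gives

$$
V_s<z_0\le V_s+\varepsilon\Big(\frac{\pi^2}{16}+\frac43-\frac8{\pi^2}+O(b/d)\Big)\le V_s+1.2\,\varepsilon .
$$

The second Neumann eigenvalue of the well is at least $V_s+\varepsilon[4\pi^2/25-O(b/d)]$, which exceeds $\zeta$. On the two barriers $V\ge\zeta$. By Neumann bracketing, the second eigenvalue of $\mathsf A$ is at least $\zeta$.

Apply Lemma 3 for $\sigma^2$ near $[V_s,V_s+\frac32\varepsilon]$. Decrease $\theta$, keeping $\theta\succeq1$, so that $\theta\le0.3\,\varepsilon$ and the lemma covers the complex $\theta$-neighbourhood of this interval. The function $\zeta-z_0(\zeta)$ is continuous. It is less than $\zeta-V_s$, and it is at least $0.3\,\varepsilon$ at $\zeta=V_s+\frac32\varepsilon$. We may therefore fix $\zeta$ so that

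$$
\zeta-z_0=\theta .
$$

*Step 4: the Agmon estimate.* Let $u$ be the positive normalized ground state. Let $D(y)\ge0$ be the integral of $r^2\sqrt{(V-\zeta)_+}$ between the well and $y$. Integrating the eigenvalue equation against $e^{2D}u$ gives

$$
\int\Big|\frac d{dy}(e^Du)\Big|^2dy+\int\big[r^4(V-z_0)-\dot D^2\big]e^{2D}u^2dy=0 .
$$

On the barriers the bracket equals $\theta r^4$. In the well it is at least $-1.2\,\varepsilon r^4$, and $D=0$ there. Thus $\int e^{2D}u^2dy\preceq1$.

On the outer barrier $u$ is convex, so $u(y)\ge|\dot u(y_b)|(y_b-y)$. This barrier contains $5/4\le x\le2$, and $|\dot D|\preceq1$. It therefore contains an interval of length $\succeq1$, ending at $y_b$, on which $D\ge D_{\rm out}-1$. Integrating over that interval gives $\dot u(y_b)^2\preceq e^{-2D_{\rm out}}$. The same argument applies at $y_a$. By (20), the nonzero real vector $n=(-\dot u(y_a),\dot u(y_b))^T$ satisfies

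$$
|n|^2\preceq e^{-mS}. \tag{21}
$$

*Step 5: matching.* Write $z=\sigma^2$, with $0<|z-z_0|\le\theta/2$. For $\xi\in\mathbb C^2$, let $p_\xi$ be the linear function of $y$ with values $\xi$ at $(y_a,y_b)$. The solution of (2) with these boundary values is

$$
\phi=p_\xi-(\mathsf A-z)^{-1}(V-z)p_\xi .
$$

Integration by parts gives $\langle(V-z_0)p_\xi,u\rangle=n^T\xi$. The resolvent has norm at most $2/\theta$ on the orthogonal complement of $u$. Hence $\phi$ equals $(n^T\xi)u/(z-z_0)$ plus a remainder that is analytic in $z$. This remainder and its second derivative have $L^2$ norm $\preceq|\xi|$. The outward derivatives of $\phi$ at the two endpoints are therefore $\mathsf N(z)\xi$, where

$$
\mathsf N(z)=\frac{nn^T}{z-z_0}+\mathsf N_0(z),\qquad\|\mathsf N_0(z)\|\preceq1 .
$$

The matrix $\mathsf N_0$ is analytic. By Green's identity it is real and symmetric for real $z$.

The outgoing conditions read $\mathsf N(z)\xi=\mathsf M(z)\xi$, with

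$$
\mathsf M=\operatorname{diag}\Big(-\frac{\dot\phi_-}{\phi_-}(y_a),\ \frac{\dot\phi_+}{\phi_+}(y_b)\Big).
$$

Outside $[y_a,y_b]$ we have $V\le\zeta$. Lemma 3 thus gives $\mathcal E\preceq1$ for $\phi_-$ at $y_a$ and for $\phi_+$ at $y_b$. At $z=z_0$ the flux is conserved, so $\pm J\succeq1$ at these points. It follows that $|\phi_\pm|\succeq1$ there, and that both diagonal entries of $\operatorname{Im}\mathsf M(z_0)$ are $\succeq1$.

Consequently $\mathsf R=(\mathsf M-\mathsf N_0)^{-1}$ exists at $z_0$ and has norm $\preceq1$. By Cauchy's estimates, it remains analytic with norm $\preceq1$ on a disc about $z_0$ of radius $\succeq1$.

For $C_0$ large, Eq. (21) and Rouché's theorem give a solution of

$$
z-z_0=n^T\mathsf R(z)\,n
$$

in this disc, with $|z-z_0|\preceq e^{-mS}$. It differs from $z_0$, because $\mathsf R(z_0)$ has negative definite imaginary part. For $\xi=\mathsf R(z)n\ne0$ we obtain

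$$
\mathsf N\xi=n+\mathsf N_0\xi=\mathsf M\xi .
$$

Thus $\sigma=\sqrt z$ is a QNM frequency, and $\gamma\le|\sqrt z-\sqrt{z_0}|\preceq e^{-mS}$. ∎

### D. Quasinormal Mode Results

Propositions 1 and 2 combine into the main estimate.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $\ell>-1$, $\mu>0$, $0<\Lambda<1/9$ and $L\ge0$,*

$$
\sqrt{1+\ell}\;\Gamma_L\ \ge\ K^{-C}\exp\big[-\sqrt{1+\ell}\,\mu\,S(\Lambda,j_L)\big].
$$

*If moreover $\sqrt{1+\ell}\,\mu\,S(\Lambda,j_L)\ge C\ln K$, then*

$$
\sqrt{1+\ell}\;\Gamma_L\ \le\ K^{C}\exp\big[-\sqrt{1+\ell}\,\mu\,S(\Lambda,j_L)\big].
$$

The lower bound covers every overtone, including the purely imaginary modes. Because $K$ is independent of $L$, we can take the infimum over all multipoles.

## IV. Parameter Dependence of the Spectral Gap

### A. Small Cosmological Constant

**Theorem 2.** *Fix $\ell>-1$ and $\mu>0$. As $\Lambda\to0$,*

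$$
\ln\frac1\Gamma=\frac{(2\pi)^{1/3}}{\sqrt3}\,\sqrt{1+\ell}\;\mu\,\Lambda^{-1/6}\Big(\ln\frac1\Lambda\Big)^{2/3}\Big[1+O\Big(\frac{\ln\ln(1/\Lambda)}{\ln(1/\Lambda)}\Big)\Big].
$$

*The infimum over $L$ is attained, and every minimizing multipole satisfies*

$$
L\sim\mu\Big(\frac{3\sqrt3\,\pi}{4\sqrt\Lambda\,\ln(1/\Lambda)}\Big)^{1/3}.
$$

*Proof.* Let $\lambda=\ln(1/H)$, and take $j=c\,(H\lambda)^{-1/3}$ with $c\in[\frac12,2]$. By (4) and (5), a well exists for small $H$, with $X_s\asymp\lambda^{-2}$ and $r_s=j^2[1+O(\lambda^{-2})]$. Equation (7) then gives

$$
r_1=2+O(1/r_s),\qquad \frac{r_2}{r_s}\asymp\lambda,\qquad r_2,\,r_3=\frac{1+O(1/\lambda)}{Hj}.
$$

By (6) and (7),

$$
\sqrt W=\frac jr\,\Big|1-\frac r{r_s}\Big|\,\Big[\frac2{r_1}\Big(1-\frac{r_1}r\Big)\Big(1-\frac r{r_2}\Big)\Big(1+\frac r{r_3}\Big)\Big]^{1/2}.
$$

On $[r_1,3]$ we have $F\gtrsim r-r_1$, so this interval contributes $O(j)$ to $S_{\rm in}$. On $[3,r_s]$,

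$$
\frac{\sqrt W}{F}=\frac jr\Big[1+O\Big(\frac1r+\frac r{r_s}\Big)\Big].
$$

Therefore

$$
S_{\rm in}=j\,[2\ln j+O(1)]=\frac{2c}3\,H^{-1/3}\lambda^{2/3}\Big[1+O\Big(\frac{\ln\lambda}\lambda\Big)\Big]. \tag{22}
$$

On $[r_s,r_2]$, Eq. (8) gives $F=1+O(1/r_s)$, and so

$$
\frac{\sqrt W}F=\frac1j\Big(1-\frac{r_s}r\Big)\sqrt{1-\frac{r^2}{r_2^2}}\;[1+O(1/\lambda)].
$$

Integration yields

$$
S_{\rm out}=\frac{\pi r_2}{4j}\Big[1+O\Big(\frac{\ln\lambda}\lambda\Big)\Big]=\frac{\pi}{4c^2}\,H^{-1/3}\lambda^{2/3}\Big[1+O\Big(\frac{\ln\lambda}\lambda\Big)\Big]. \tag{23}
$$

The two actions agree at $c^3=3\pi/8+O(\ln\lambda/\lambda)$. By Lemma 1, this crossing gives the maximum of $S$ over all $j$:

$$
S_*(\Lambda)=\tfrac23(3\pi)^{1/3}H^{-1/3}\lambda^{2/3}\,[1+O(\ln\lambda/\lambda)].
$$

Consecutive values of $j_L$ differ by at most $\sqrt2/\mu$, so $\max_LS(\Lambda,j_L)$ has the same asymptotics. Since $\ln K=O(\lambda)$, Theorem 1 gives the first formula after substituting $H=\sqrt{\Lambda/3}$.

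By the lower bound in Theorem 1, any $L$ with $\Gamma_L\le2\Gamma$ has $S(\Lambda,j_L)\sim S_*(\Lambda)$. There are finitely many such $L$. Lemma 1 and Eqs. (22) and (23) show that they satisfy $j_L\sim j_*$, which is the second formula. ∎

The two actions have familiar meanings. The inner one reproduces the leading large-$L$ suppression of horizon absorption for Detweiler's hydrogenic states [18]. The outer one gives the factor $e^{-\pi E_b/H}$ that Volovik obtained for the ionization of an atom with binding energy $E_b$ in de Sitter space [19]. Here $E_b=\mu/(2j^2)$ when $\ell=0$. The slowest mode occupies the orbit on which these two losses balance.

Theorem 2 shows that $\Gamma$ tends to zero faster than any power of $\Lambda$. The decrease of the damping with increasing $\Lambda$, found in Ref. [4] for low multipoles, therefore does not extend to the least damped massive mode.

### B. Large Field Mass and Strong Lorentz Violation

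**Theorem 3.** *Fix $0<\Lambda<1/9$.*

*(i) If $\Lambda<\Lambda_*$, then for every fixed $\ell$,*

$$
\lim_{\mu\to\infty}\frac{\ln(1/\Gamma)}{\sqrt{1+\ell}\,\mu}=S_*(\Lambda)>0 .
$$

*For fixed $\mu$ and $L$ with $j_I<j_L<j_O$, as $\ell\to\infty$,*

$$
\ln(1/\Gamma_L)=\sqrt{1+\ell}\,\mu\,S(\Lambda,j_L)+O(\ln\ell).
$$

*(ii) If $\Lambda>\Lambda_*$, there are $c_0,m_0>0$, depending only on $\Lambda$, such that $\sqrt{1+\ell}\,\Gamma\ge c_0$ whenever $\sqrt{1+\ell}\,\mu\ge m_0$.*

*(iii) As $\Lambda\uparrow\Lambda_*$, the exponent in (i) satisfies*

$$
S_*(\Lambda)\sim\frac{25\sqrt{10}}{81}\Big(1-\frac\Lambda{\Lambda_*}\Big)^{3/2}.
$$

*Proof.* (i) The spacing of the $j_L$ tends to zero as $\mu\to\infty$. By Lemma 1, $\max_LS(\Lambda,j_L)\to S_*(\Lambda)$. Both statements now follow from Theorem 1, since $\ln K=O(\ln m)$.

(ii) With $j=\tan\alpha$, we have

$$
\frac{U}{1+j^2}=F\Big(\cos^2\alpha+\frac{\sin^2\alpha}{r^2}\Big).
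$$

For every $\alpha\in[0,\pi/2]$, this function has a single critical point $r_p$, which is a nondegenerate maximum. This follows from Sec. II B for $\alpha<\pi/2$, and directly for $\alpha=\pi/2$. In Lemma 2, choose

$$
q=\frac{r^2+j^2}{U(r_p)},\qquad h=\operatorname{sgn}(r-r_p)\sqrt{1-\frac U{U(r_p)}} .
$$

These functions are smooth in $(r,\alpha)$ on a compact set, and $h'>0$. Moreover $Q=m^2U(r_p)$ is constant in $r$. Hence $B$ depends only on $\Lambda$. A mode with $\gamma\le B^{-C}$ would satisfy $m^2F(3)\le Q\le B^{2C}$, which is impossible for large $m$.

(iii) Take $j=j_*$. By (4) and (5), $r_s\to15/2$ and $j^2\to45/4$. The polynomial $-r^3W$ tends to $(12/15^4)(r-\frac{15}2)^4(r+30)$. Hence $d_1,d_2\to0$, and uniformly on $(r_1,r_2)$,

$$
F\to\frac{18}{25},\qquad G=k\,(r-r_1)(r_2-r)\,[1+o(1)],\qquad k=\frac{16}{15^5}.
$$

Let $a$ be any limit point of $d_1/(d_1+d_2)$. Equality of the two actions forces $\int_0^1(x-a)\sqrt{x(1-x)}\,dx=0$, so $a=\frac12$. Thus $d_1\sim d_2\sim d$, and

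$$
S_*\sim2\cdot\frac{25}{18}\sqrt k\int_0^dx\sqrt{d^2-x^2}\,dx=\frac{25}{27}\sqrt k\,d^3. \tag{24}
$$

The mean of the four positive roots is $r_3/4=r_s+o(d)$. Expanding the second relation in (7) about this mean gives $r_3/4=\frac{15}2+O(d^2)$. Hence $r_s=\frac{15}2+o(d)$, and the right side of (5) equals $12/15^4+o(d^2)$ at $r_s$. Comparing $U''(r_s)=2G_s$ with (4) gives

$$
2kd^2\sim\frac{20}3\Big(\frac{12}{15^4}-H^2\Big),\qquad\text{that is,}\qquad d^2\sim\frac{75}2\Big(1-\frac\Lambda{\Lambda_*}\Big).
$$

Substitution into (24) completes the proof. ∎

Below the threshold, increasing $\mu$ suppresses the gap exponentially, and increasing $\ell$ suppresses the damping of every trapped multipole exponentially in $\sqrt{1+\ell}$. There is no conflict with the large-mass formulas of Refs. [6,7]. Those keep $L$ fixed, so that $j_L\to0$ and the well disappears, whereas the slowest modes have $L\sim\mu j_*$. The two nonzero values tabulated in Ref. [4], $\Lambda=10^{-3}$ and $10^{-2}$, both exceed $\Lambda_*\approx7.1\times10^{-4}$.

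## V. Conclusion

In this work, we bounded the damping rate of every massive scalar QNM of the Einstein–Bumblebee de Sitter black hole in terms of a tunnelling action. Whenever the action is large, the bound is attained up to a fixed power of the parameters. Although the cosmological horizon excludes spatially decaying states, trapped states survive as QNMs, and they control the spectral gap at small $\Lambda$. We obtained the sharp law by which the gap closes as $\Lambda\to0$, the multipole that attains it, and the transition for heavy fields at $\Lambda M^2=4/5625$. Since each QNM is a solution regular on the future horizons, no exponential decay estimate valid for all smooth data can have a rate larger than $\Gamma$.

Our estimates do not determine the power-law prefactor of $\Gamma$. Exactly at $\Lambda=\Lambda_*$, they give only the polynomial lower bound of Theorem 1. These two questions, and the extension to rotating black holes, where the inner loss can become superradiant, remain for future work.
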